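# A short proof of the anisotropic inhomogeneous ubiquity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daviaud bounded from below the Hausdorff dimension of a limsup set of rotated rectangles, obtained by shrinking balls whose limsup set has full measure for a quasi-Bernoulli measure. We give a short, self-contained proof of the full theorem. It consists of one dominated convergence lemma, applied twice, and Baire's theorem. It uses no covering theorem, no Cantor construction and no earlier transference or large intersection theorem.

## 1. Introduction

### The theorem

Let $Q=[0,1]^d$. For a closed dyadic cube $D\subset Q$, let $S_D$ be the homothety of positive ratio that maps $Q$ onto $D$. A Borel probability measure $\mu$ with support $Q$ is *quasi-Bernoulli* if there is $C_\mu\ge 1$ such that
$$
C_\mu^{-1}\mu(A)\le \frac{\mu(S_DA)}{\mu(D)}\le C_\mu\,\mu(A)
$$
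for all dyadic cubes $D$ and all Borel sets $A\subset Q$. We need only the following consequence of the left inequality:
$$
(S_D)_*\mu\ll\mu\qquad\text{for every dyadic cube }D\subset Q. \tag{1}
$$
The lower Hausdorff dimension of $\mu$ is
$$
\alpha=\operatorname*{ess\,inf}_{x\sim\mu}\ \liminf_{\rho\to0}\frac{\log\mu(B(x,\rho))}{\log\rho}\in[0,d].
$$
Quasi-Bernoulli measures are exact dimensional, so $\alpha=\dim\mu$, but we do not use this.

**Theorem 1** (Daviaud [4]). *Let $\mu$ be a quasi-Bernoulli probability measure with support $Q$. Let $B_n\subset Q$ be sup-norm balls with centres $x_n$ and radii $r_n\to0$, such that $\mu(\limsup B_n)=1$. Let $1\le\tau_1\le\dots\le\tau_d$, let $O_n$ be arbitrary orthogonal matrices, and put*
$$
R_n=x_n+O_n\prod_{j=1}^d[0,r_n^{\tau_j}].
$$
*Then*
$$
\dim_H\Big(\limsup_{n\to\infty}R_n\Big)\ \ge\ s:=\min_{1\le k\le d}\frac{\alpha+\sum_{j\le k}(\tau_k-\tau_j)}{\tau_k}.
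$$

### Previous results and proofs

For Lebesgue measure, the case of balls is due to Jaffard [11], and Beresnevich and Velani [3] proved its Hausdorff measure form. Wang, Wu and Xu [15] treated rectangles, and Koivusalo and Rams [12] treated arbitrary open sets. Persson [14], Eriksson-Bique [6] and He [9] gave new proofs and extensions related to Falconer's sets with large intersection [8]. For inhomogeneous measures, the case of balls is due to Barral and Seuret [2].

I know of three routes to Theorem 1 in the literature.

- The original proof [4] constructs a Cantor set and a measure on it, using the Besicovitch covering theorem at each generation. It then estimates the mass of an arbitrary ball by a case analysis.
- Daviaud [5] proves a ubiquity theorem for general measures in terms of an "essential Hausdorff content", using a refined Besicovitch theorem. To apply it, one must also estimate the essential content of the rectangles.
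- He [10] proves a theorem for quasi-self-conformal measures and open sets. He selects sets using two covering lemmas, builds a measure on their union, and deduces a Hausdorff content bound. The passage to the limsup set is made by the transference and large intersection theorem of [9].

### What is new

The contribution of this paper is the proof. We construct no measure on the limsup set, or even on a union of rectangles. We fix a family of balls that is supposed to be an efficient cover, and find a single point that it misses.

To do this, we attach a Riesz potential to the family and call an uncovered point *free* if the potential is finite there. Near a free point there is a free point of $\limsup B_n$, and near that one there is a free point inside some $R_n$. Baire's theorem finishes the argument. Only one rectangle is considered at a time, so no disjointness or separation has to be arranged.

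Section 2 is the whole proof. It uses only basic measure theory and Baire's theorem for compact subsets of $\mathbb R^d$. Section 3 shows that the same argument handles arbitrary open sets and more general measures.

The ingredients are classical. Estimate (2) below is the computation behind Falconer's singular value function [7]. Statement (4) is the usual passage from a growth bound to a finite potential [13, Ch. 8]. The use of potentials together with Baire's theorem is in the spirit of thin sets and the fine topology in potential theory [1, Ch. 7].

## 2. Proof of Theorem 1

We write $|x|$ for the Euclidean norm and $|V|$ for the diameter of $V$. Apart from the given $B_n$, all balls are closed Euclidean balls of positive radius. Put $E=\limsup B_n$.

We may assume $s>0$. Since $s\le\alpha/\tau_1$, we have $\alpha>0$. So $\mu$ has no atoms, and we may discard any $B_n$ of radius zero.

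Fix $0<t<s$ and let $k=\lceil t\rceil\le d$. Put $\theta_j=1$ for $j<k$, $\theta_k=t-k+1$, and $\theta_j=0$ for $j>k$. Thus $\theta_j\in[0,1]$ and $\sum_j\theta_j=t$. Set
$$
\beta=\sum_j\theta_j\tau_j=t\tau_k-\sum_{j\le k}(\tau_k-\tau_j).
$$
The first expression gives $\beta\ge t$. The second gives $\beta<\alpha$, because $t<s$. Choose $\gamma$ so that
$$
t\le\beta<\gamma<\alpha\le d .
$$
Call a probability measure $\nu$ *diffuse* if $\nu(V)\le C_\nu|V|^\gamma$ for all balls $V$. The constant $C_\nu$ may depend on $\nu$ in any way.

### Two families of measures

*Rectangles.* Let $m_n$ be normalised Lebesgue measure on $R_n$. It is diffuse, since $\gamma\le d$. A ball $V$ lies in a cube of side $|V|$ whose edges are parallel to those of $R_n$. Hence
$$
m_n(V)\le\prod_j\min\big(1,|V|r_n^{-\tau_j}\big)\le\prod_j\big(|V|r_n^{-\tau_j}\big)^{\theta_j}=|V|^t\,r_n^{-\beta}. \tag{2}
$$

*Cubes.* Since $\gamma<\alpha$, the quantity $\sup_{\rho>0}\rho^{-\gamma}\mu(B(x,\rho))$ is finite for $\mu$-a.e. $x$. It is therefore bounded on some Borel set $A$ with $\mu(A)>0$. Let $\sigma=\mu|_A/\mu(A)$. A ball $V$ containing a point $x\in A$ lies in $B(x,|V|)$, so for some constant $C_0$ and all balls $V$,
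$$
\sigma(V)\le C_0\min(1,|V|^\gamma)\le C_0|V|^t .
$$
For a dyadic cube $D$ of side $\delta$, put $\sigma_D=(S_D)_*\sigma$. This is a diffuse measure on $D$. By (1) and by scaling,
$$
\sigma_D(E)=1,\qquad \sigma_D(V)\le C_0|V|^t\delta^{-t}\le C_0|V|^t\,\delta^{-\beta}. \tag{3}
$$

### Free points

Let $(V_i)$ be any countable family of balls, with centres $c_i$, such that
$$
\sum_i|V_i|^t<1 .
$$
**We shall find a point of $\limsup R_n$ that lies in the interior of no $V_i$.** Every set of dimension less than $t$ is covered by the interiors of some such family. So this will give $\dim_H\limsup R_n\ge t$, and letting $t\uparrow s$ will prove the theorem.

Define
$$
u(x)=\sum_i\frac{|V_i|^t}{|x-c_i|^{\beta}}\in[0,\infty].
$$
If $\nu$ is diffuse, then
$$
\int|x-c|^{-\beta}\,d\nu(x)\le 1+\sum_{j\ge0}2^{(j+1)\beta}\,\nu\big(B(c,2^{-j})\big).
$$
The right side is bounded independently of $c$, because $\beta<\gamma$. Thus $\int u\,d\nu<\infty$, and so
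$$
u<\infty\quad \nu\text{-almost everywhere, for every diffuse }\nu. \tag{4}
$$

Call a point $x\in(0,1)^d$ **free** if $x\notin\bigcup_iV_i$ and $u(x)<\infty$. Free points exist: the volume of $\bigcup_i V_i$ is at most $\sum_i|V_i|^d<1$, and (4) applies to Lebesgue measure on $Q$.

**Lemma.** *Let $x$ be free, let $C\ge1$, and let $\delta_p$ be positive numbers tending to $0$. Suppose that $\nu_p$ is a diffuse probability measure carried by $B(x,C\delta_p)$, and that*
$$
\nu_p(V)\le C|V|^t\delta_p^{-\beta}\qquad\text{for all balls }V.
$$
*Then the $\nu_p$-measure of the set of free points tends to $1$ as $p\to\infty$.*

*Proof.* For large $p$ we have $B(x,C\delta_p)\subset(0,1)^d$. By (4), it is therefore enough to show that $\sum_i\nu_p(V_i)\to0$. Each term vanishes for large $p$, since $V_i$ is closed and $x\notin V_i$. It remains to dominate the series.

Fix $i$ and $p$ with $\nu_p(V_i)>0$, and put $h=\max(\delta_p,|V_i|)$. Then
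$$
\nu_p(V_i)\le C|V_i|^t h^{-\beta}.
$$
Indeed, if $h=\delta_p$ this is the hypothesis, and if $h=|V_i|$ it follows from $\nu_p(V_i)\le1\le|V_i|^{t-\beta}$. Also $V_i$ meets $B(x,C\delta_p)$, so $|x-c_i|\le2Ch$. Hence, for all $i$ and $p$,
$$
\nu_p(V_i)\le C(2C)^\beta\,\frac{|V_i|^t}{|x-c_i|^\beta}.
$$
The right side does not depend on $p$, and it is summable because $u(x)<\infty$. Dominated convergence completes the proof. ∎

### Conclusion

Let $F$ be the closure of the set of free points. It is nonempty and compact, and it misses the interior of every $V_i$. We claim that for each $N$ the open set
$$
U_N=\bigcup_{n\ge N}\operatorname{int}R_n
$$
meets $F$ in a dense subset of $F$. Let $W$ be an open set that meets $F$. Then $W$ contains a free point $x$.

1. Choose dyadic cubes $D_p\ni x$ of side $2^{-p}$. By (3), the Lemma applies at $x$ to the measures $\sigma_{D_p}$, at scales $2^{-p}$. These measures are carried by $E$, and $D_p\subset W$ for large $p$. So there is a free point $y\in E\cap W$.

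2. There are infinitely many $n$ with $y\in B_n$ and $r_n\le1$, and for these $R_n\subset B(y,2\sqrt d\,r_n)$. By (2), the Lemma applies at $y$ to the corresponding measures $m_n$, at scales $r_n$. Each $m_n$ is carried by $\operatorname{int}R_n$, and $R_n\subset W$ for all large such $n$. So there is a free point in $U_N\cap W$.

This proves the claim. By Baire's theorem in $F$, the set $F\cap\bigcap_NU_N$ is nonempty. Any point of it lies in $\limsup R_n$ and in the interior of no $V_i$. Theorem 1 follows. ∎

## 3. What else the proof gives

This section is not needed for Theorem 1. The shape of $R_n$ mattered only through (2), and the quasi-Bernoulli property only through (1). So the argument also gives a statement for arbitrary open sets, of the kind proved in [5, 10, 12]. Write
$$
\mathcal H^t_\infty(G)=\inf\Big\{\sum_i|G_i|^t: G\subset\bigcup_iG_i\Big\}.
$$

**Theorem 2.** *Let $\mu$ be a Borel probability measure on $Q$ satisfying (1), and let $\bar\alpha$ be the essential supremum of its lower local dimension. Let $B_n$ be sup-norm balls with centres $x_n$ and positive radii $r_n\to0$, such that $\mu(\limsup B_n)=1$. Let $0<t\le\beta<\bar\alpha$. Suppose that, for some constants $c,L>0$, the open sets $G_n$ satisfy*
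$$
G_n\subset B(x_n,Lr_n),\qquad \mathcal H^t_\infty(G_n)\ge c\,r_n^\beta .
$$
*Then $\dim_H\limsup G_n\ge t$.*

*Proof.* Choose $\gamma\in(\beta,\bar\alpha)$. The construction of $\sigma$ only requires $\sup_\rho\rho^{-\gamma}\mu(B(x,\rho))$ to be finite on a set of positive measure. This still holds, so (3) is unchanged.

Frostman's lemma [13, Theorem 8.8] says that a bounded Borel set $G$ with $\mathcal H^t_\infty(G)>0$ has a compact subset carrying a probability measure $\nu$ with $\nu(V)\le C_d|V|^t/\mathcal H^t_\infty(G)$ for all balls $V$. Apply it to $G_n$, and convolve the resulting measure with normalised Lebesgue measure on a small ball about the origin. Call the result $m_n$.

If that ball is small enough, $m_n$ is carried by the open set $G_n$. It has bounded density, so it is diffuse. Convolution preserves the bound on balls, so $m_n(V)\le (C_d/c)|V|^tr_n^{-\beta}$. This replaces (2).

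Finally, $y\in B_n$ implies $G_n\subset B(y,(L+\sqrt d)r_n)$. The rest of Section 2 now applies with $G_n$ in place of $R_n$. ∎

**Self-similar measures with overlaps.** Let $\mu=\sum_a p_a(f_a)_*\mu$ be a self-similar measure with positive weights, whose attractor $K$ has nonempty interior. No separation condition is assumed. The bound of Theorem 1 holds for $\mu$ too, by three changes in Section 2:

- Replace $(0,1)^d$ by $\operatorname{int}K$.
- Require $\sum_i|V_i|^t<\min(1,\operatorname{vol}(\operatorname{int}K))$, so that free points exist.
- Replace the maps $S_D$ by the compositions $f_w=f_{a_1}\circ\dots\circ f_{a_m}$, and $\delta$ by the contraction ratio of $f_w$.

The analogue of (1) holds because $p_{a_1}\cdots p_{a_m}(f_w)_*\mu\le\mu$. Step 1 goes through because each $x\in K$ lies in $f_w(K)$ for arbitrarily long words $w$. This recovers the rectangle theorem for self-similar measures in [5].
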